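# What a surviving population reveals: nonparametric estimation in branching processes with almost sure extinction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A population-size-dependent branching process with a carrying capacity dies out almost surely, so a long census record is biased by having survived. Braunsteins, Hautphenne and Minuesa showed that the maximum likelihood estimator of the mean offspring $m(z)$ then converges to the wrong limit. Consistent estimators have been known only for Galton–Watson processes and parametric families. We treat the nonparametric problem.

If litter sizes are bounded, or more generally if the offspring generating functions are rational of bounded degree with uniformly exponential tails, the process conditioned on survival determines the original process. Every offspring law, and the extinction rate, can then be estimated at rate $n^{-1/2}$ from one surviving trajectory, with no model for the dependence on $z$. For general litter laws we find a sharp threshold: $m(z)$ can be recovered if $zm(z)$ is unbounded, and in general cannot be if it is bounded.

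## 1. Introduction

### 1.1 The problem

In a population-size-dependent branching process $(Z_n)$, a generation of size $z$ consists of $z$ individuals who reproduce independently with probability generating function (pgf) $f_z(s)=\sum_k p_k(z)s^k$, mean $m(z)$ and variance $\sigma^2(z)$. Put
$$Q_{zj}=Q_{zj}(f)=[s^j]\,f_z(s)^z,\qquad Q=(Q_{zj})_{z,j\ge1}.$$
We call $f=(f_z)_{z\ge1}$ a *model* if:

- **(H1)** $Q$ is irreducible, $p_0(z)>0$ and $p_0(z)+p_1(z)<1$ for all $z$, and $p_1(z)>0$ for infinitely many $z$;
- **(H2)** $\limsup_{z\to\infty}m(z)<1$;
- **(H3)** $\sup_z\sum_k k^\nu p_k(z)<\infty$ for every $\nu$.

Apart from requiring $p_1(z)>0$ infinitely often, this is the setting of [1, 2]. Binary splitting is included by passing to $Z_n/2$, which has binomial offspring laws.

Extinction is certain, and $\mathbb P_i(Z_n>0)\sim C_i\rho^n$ for some $\rho\in(0,1)$. We observe $Z_0,\dots,Z_n$ given $Z_n>0$. **All stochastic limits refer to $\mathbb P_i(\,\cdot\mid Z_n>0)$, for an arbitrary fixed initial state $i\ge1$.** An estimator that converges in probability to the true value in this sense is called *C-consistent* [8].

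The conditioned chain behaves like the *Q-process*, whose transition matrix is
$$P_{zj}=\frac{Q_{zj}v_j}{\rho v_z},\qquad Qv=\rho v .$$
If $\tilde Q$ has the same Q-process as $Q$, we can conclude at first only that
$$\tilde Q_{zj}=c\,Q_{zj}\,\frac{h_j}{h_z}\qquad(z,j\ge1)\tag{1}$$
for some $c>0$ and some positive sequence $h$. Survival therefore introduces an infinite-dimensional ambiguity. The question is whether the branching property removes it.

### 1.2 Previous results

Braunsteins, Hautphenne and Minuesa [1] proved that the maximum likelihood estimator of $m(z)$ converges to $z^{-1}\sum_j jP_{zj}$ rather than to $m(z)$. They found C-consistent estimators of the mean and variance when $f_z$ does not depend on $z$.

In [2] they describe the absence of a C-consistent estimator, for $m(z)$ or for the parameters of a parametric model, as a major gap. They fill it for finite-dimensional families, *assuming* that the conditional means of the Q-process identify the parameter, together with further regularity of those means.

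Hautphenne and Horton [5] treat continuously observed linear birth-and-death processes. Lalovic, Georgiou and Kiss [6] treat parametric finite-state birth-and-death processes. The impossibility theorems of Lockhart [7] and of Braunsteins, Hautphenne and Kerlidis [3] concern supercritical processes.

To my knowledge, it was not known whether $m(z)$ can be estimated C-consistently when the map $z\mapsto f_z$ is unspecified.

### 1.3 Results

For a power series $\phi=\sum\phi_ks^k$, put $\|\phi\|=\sum(1+k)^2|\phi_k|$. This norm is submultiplicative, and it controls probabilities, means and variances. The *degree* of a rational function is the larger of the degrees of its numerator and denominator in lowest terms.

Let $\mathcal F_r$ be the set of real rational functions of degree at most $r$ with no pole in $|s|<1+1/r$. Define
$$\mathcal R=\{\text{models } f:\ \text{for some } r,\ f_z\in\mathcal F_r\text{ for all }z\}.$$
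This class contains every model with bounded litter size. It also allows geometric, zero-inflated geometric and discrete phase-type laws, and it covers the binary-splitting examples of [1] and the geometric examples of [2]. The bound $r$ is unknown, and no regularity in $z$ is assumed.

**Theorem 1.**

**(a)** Two models in $\mathcal R$ with the same Q-process are equal.

**(b)** There are estimators $\hat f_z$ and $\hat\rho$, functions of $Z_0,\dots,Z_n$ alone, such that for every $f\in\mathcal R$ and every $z$,
$$\|\hat f_z-f_z\|+|\hat\rho-\rho|=O_P(n^{-1/2}).$$

**(c)** Let $\psi$ be any finite list of the quantities $\rho$, $m(z)$, $\sigma^2(z)$, $p_k(z)$. There are statistics $\tilde\psi_n$ and $\tilde\Sigma_n$ such that for every $f\in\mathcal R$,
$$\sqrt n\,(\tilde\psi_n-\psi)\Rightarrow N(0,\Sigma),\qquad \tilde\Sigma_n\to\Sigma\ \text{ in probability}.$$
The asymptotic variance for each $m(z)$ is positive.

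Thus the extinction rate $1-\rho$ can be estimated at the parametric rate from a record that contains no extinction. The carrying capacity $\min\{z:m(z)\le1\}$ is recovered exactly, with probability tending to one, by $\min\{z:\hat f_z'(1)\le1+n^{-1/4}\}$.

To see what happens without rationality, define
$$\mathcal G=\{\text{models } f:\ m(z)=O(p_1(z))\text{ as }z\to\infty\}.$$
This says only that a non-vanishing fraction of offspring are born in litters of one.

**Theorem 2.**

**(a)** There are estimators of $f_z$ and $\rho$ that are C-consistent at every $f\in\mathcal G$ with $\sup_z zm(z)=\infty$. No other model in $\mathcal G$ has the same Q-process as such an $f$.

**(b)** Let $m$ be any positive function with $\sup_z zm(z)<\infty$, and let $C>0$. There are models $f^{(c)}\in\mathcal G$, $0<c\le C$, with mean functions $c\,m$ and uniformly exponential tails, such that for all $i$ and $n$ the law of $(Z_0,\dots,Z_n)$ given $Z_n>0$ does not depend on $c$.

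**(c)** Let $f$ be the Galton–Watson model with $p_k=2\cdot3^{-k-1}$, and fix $z_0$. There are models $g^{(n)}\in\mathcal G$, with offspring probabilities $p_k(1+o(1))$ uniformly in $k$ and $z$, such that
$$|m_{g^{(n)}}(z_0)-m_f(z_0)|\asymp n^{-0.48},$$
while the total variation distance between the two conditional laws of $(Z_0,\dots,Z_n)$ tends to $0$.

Part (b) shows that under the assumptions of [1] alone, no C-consistent estimator of $m(z)$ or $\rho$ exists. It applies to both the Beverton–Holt and Ricker mean functions. If $m(z)=a^{1-z/K}$ with $a>1$ and $ca>1$, then $c\,m$ is again a Ricker function, with carrying capacity $K(1+\log c/\log a)$. So even an exactly Ricker mean does not make the carrying capacity identifiable.

| | $zm(z)$ bounded | $zm(z)$ unbounded |
|---|---|---|
| rational laws ($\mathcal R$) | rate $n^{-1/2}$ | rate $n^{-1/2}$ |
| general laws ($\mathcal G$) | no consistent estimator | consistent; local minimax rate can be slower than $n^{-1/2}$ |

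The main step is Theorem 1(a) and its linearisation. We regard the population size as a complex variable. A relation (1) that holds for infinitely many $z$ must then also hold, with other generating functions, at a *negative* integer. This forces $h$ to be a ratio of linear recurrence sequences. Linear independence of high powers and (H2) then force $h$ to be constant.

The positive results are pointwise in the model. We make no claim about uniform constants or minimal asymptotic variance.

## 2. Preliminaries

### 2.1 The conditioned chain

We use two published facts. Let $\mathcal B$ be the space of sequences with finite norm $\sup_j|x_j|/j^\nu$.

**(S1)** (Gosselin [4, Theorem 4.1, Proposition 5.3, Lemma 6.1]; see also [1].) For a model $f$ and large $\nu$, $Q$ is bounded on $\mathcal B$. It has an eigenvalue $\rho\in(0,1)$ with positive right and left eigenvectors $v\in\mathcal B$ and $u$, such that $\sum u_jj^\nu<\infty$, $u^\top v=1$, and
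$$\|\rho^{-n}Q^n-vu^\top\|_{\mathcal B}=O(\beta^n)\quad\text{for some }\beta\in(0,1) .$$
We normalise $v_1=1$. The matrix $P$ is irreducible and has stationary law $\pi_j=u_jv_j$.

**(S2)** (Perturbation of a simple isolated eigenvalue [9, Chapter VII].) Every operator $K$ in a small neighbourhood of $Q$ has a simple eigenvalue $\rho(K)$ with eigenprojection $\Pi(K)$. Both are analytic in $K$, and they equal $\rho$ and $vu^\top$ at $K=Q$. Moreover $\rho(K)^{-n}K^n\to\Pi(K)$ uniformly on the neighbourhood.

Let $N_{zj}=\#\{0\le t<n:Z_t=z,\ Z_{t+1}=j\}$, $N_z=\sum_jN_{zj}$ and $\hat P_{zj}=N_{zj}/N_z$. The next lemma uses the comparison with the Q-process introduced in [1].

**Lemma 3.** We have $N_z/n\to\pi_z$ in probability and
$$n^{-1}\sum_{z,j}(N_{zj}-N_zP_{zj})^2=O_P(1).$$
Any finite subarray of $\sqrt n(\hat P-P)$ is asymptotically centred normal, with covariance
$$\Gamma_{zj,z'j'}=\mathbf 1_{z=z'}\,\pi_z^{-1}\,(P_{zj}\mathbf 1_{j=j'}-P_{zj}P_{zj'}).$$

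*Proof.* First consider the Q-process. The first claim is the ergodic theorem. Each $N_{zj}-N_zP_{zj}$ is a martingale with bounded increments, and
$$\sum_{z,j}\mathbb E(N_{zj}-N_zP_{zj})^2=\sum_{z,j}\mathbb EN_z\,P_{zj}(1-P_{zj})\le n.$$
This gives the second claim. The martingale central limit theorem gives the third.

The total variation distance between the laws of $(Z_0,\dots,Z_{n-k})$ under the conditioned chain and under the Q-process is
$$\frac12\sum_j\rho^{k-n}(Q^{n-k})_{ij}\left|\frac{\rho^{-k}(Q^k\mathbf 1)_j}{\rho^{-n}(Q^n\mathbf 1)_i}-\frac{v_j}{v_i}\right|.$$
By (S1) the absolute value is $O(\beta^kj^\nu)$, so the sum is $O(\beta^k)$. Take $k=\lceil n^{1/4}\rceil$ and couple the two paths. Changing the last $k$ steps changes each $N_z$ by at most $k$. It changes the array $(N_{zj}-N_zP_{zj})$ by at most $4k=o(\sqrt n)$ in $\ell^2$. Hence all three claims transfer. ∎

### 2.2 Compact sets of candidates

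Any sequence in $\mathcal F_r$ with $\sum_k|\phi_k|$ bounded has a subsequence converging in norm to an element of $\mathcal F_r$. Indeed, write $\phi=A/B$ with $B=\prod_{l\le r}(1-\alpha_ls)$ and $|\alpha_l|\le r/(r+1)$. The coefficients of $A=B\phi$ are bounded. A subsequence along which $A$ and the $\alpha_l$ converge is locally uniformly convergent in $|s|<1+1/r$, hence convergent in norm.

For each integer $r\ge1$, define two sets of sequences $g=(g_z)$ of pgfs. In both we require $g_z'(1)\le1-1/r$ for $z\ge r$. In addition:

- $g\in\mathcal K_r^{\mathcal R}$ requires $g_z\in\mathcal F_r$ for all $z$;
- $g\in\mathcal K_r^{\mathcal G}$ requires $\sum_kk^3[s^k]g_z\le r$ for all $z$, and $g_z'(1)\le r\,g_z'(0)$ for $z\ge r$.

These sets increase with $r$ and are compact under norm convergence of each $g_z$. Their unions over $r$ contain $\mathcal R$ and $\mathcal G$ respectively. Their elements need not satisfy (H1). Throughout, $\tilde Q=Q(g)$.

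## 3. Rigidity for rational generating functions

Write $D=s\,d/ds$. For a polynomial $a$, the operator $a(D)$ multiplies the $j$th Taylor coefficient by $a(j)$.

Degree is subadditive under sums, products and quotients. Also $\deg\phi^z=z\deg\phi$, and both $\phi'$ and $\phi'/\phi$ have degree at most $2\deg\phi$. Since
$$D(RF^z)=(DR+zR\,DF/F)\,F^z,$$
we have
$$a(D)(RF^z)=R^*F^z,\quad\text{with }\deg R^*\text{ bounded in terms of }\deg a,\ \deg R,\ \deg F.\tag{2}$$
The bound does not depend on $z$.

### 3.1 Two algebraic lemmas

The first is a form of the classical linear independence of high powers (compare [10]).

**Lemma 4.** For all $k,d$ there is $z(k,d)$ with the following property. Let $\phi_1,\dots,\phi_k$ be nonzero, pairwise non-proportional rational functions, and let $R_1,\dots,R_k$ be rational functions, all of degree at most $d$. If $z\ge z(k,d)$ and $\sum_l R_l\phi_l^z=0$, then every $R_l=0$.

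*Proof.* Use induction on $k$, the case $k=1$ being trivial. If some $R_l=0$, the induction hypothesis applies. Otherwise put $T_l=R_l/R_k$ and $\chi_l=\phi_l/\phi_k$. Dividing by $R_k\phi_k^z$ and differentiating gives
$$\sum_{l<k}\big(T_l'+zT_l\chi_l'/\chi_l\big)\chi_l^z=0 .$$
The coefficients have degree at most $10d$, so they all vanish when $z\ge z(k-1,10d)$. Then $T_1\chi_1^z$ is a nonzero constant. Hence $z\le z\deg\chi_1=\deg T_1\le2d$, which fails for large $z$. ∎

Fix $d$ and a complex sequence $(h_j)_{j\ge1}$. Call $(z,F,G,U)$ *admissible* if $z$ is an integer, $F,G,U$ are complex rational functions of degree at most $d$ that are regular at $0$, $F(0)=G(0)=1$, $F'(0)\ne0$, and
$$h_j\,[s^j]F^z=[s^j](UG^z)\qquad\text{for all }j\ge1.\tag{3}$$

**Lemma 5.** Suppose admissible tuples exist for infinitely many positive $z$. Then there are a finite set $\Omega\subset\mathbb C\setminus\{0\}$ and polynomials $A_\omega,B_\omega$ $(\omega\in\Omega)$, with some $A_\omega\neq0$, such that every admissible tuple satisfies
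$$\sum_{\omega\in\Omega}\big(B_\omega(D)F^z\big)(\omega s)=\sum_{\omega\in\Omega}\big(A_\omega(D)(UG^z)\big)(\omega s).\tag{4}$$

*Proof.* We first find an admissible tuple in which $F^z$ is not a polynomial. If one of the given $F$ is not a polynomial, its tuple will do.

Suppose they are all polynomials. Consider the complex affine space whose coordinates are:

- a number $z$;
- the coefficients of a polynomial $F$ of degree at most $d$ with $F(0)=1$;
- the coefficients of numerators and denominators of $G$ and $U$, of degree at most $d$, where both denominators and the numerator of $G$ have constant term $1$.

Define $F^z=\sum_l\binom zl(F-1)^l$ as a formal power series, and likewise $G^z$. For integer $z$ this is the usual power. Each equation in (3) is then polynomial in the coordinates. So the solutions with $F'(0)\neq0$ form a constructible set.

By Chevalley's theorem, a projection of a constructible set is constructible [11, Theorem 3.16]. The projection to the $z$-axis is infinite, and an infinite constructible subset of $\mathbb C$ is cofinite. It therefore contains a negative integer $z$. The corresponding $F$ is a nonconstant polynomial, so $F^z$ has a finite pole.

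The Taylor coefficients of a rational function agree for large $j$ with an exponential polynomial in $j$, and this exponential polynomial is nonzero if the function has a finite pole. Applying (3) to the tuple just found gives
$$A(j)h_j=B(j)\quad(j>j_0),\qquad A(j)=\sum_\omega A_\omega(j)\omega^j,\quad B(j)=\sum_\omega B_\omega(j)\omega^j,$$
with some $A_\omega\ne0$. Multiply $A$ and $B$ by $j(j-1)\cdots(j-j_0)$. Now $A(j)h_j=B(j)$ for all $j\ge1$, and $A(0)=B(0)=0$.

For any admissible tuple, (3) then gives $B(j)[s^j]F^z=A(j)[s^j](UG^z)$ for all $j\ge0$. This is (4). ∎

### 3.2 The Q-process determines the model

For the rest of Section 3, fix $f\in\mathcal R$ and any $r$ with $f\in\mathcal K_r^{\mathcal R}$. Let $I=\{z:p_1(z)>0\}$, an infinite set. For $z\in I$ we have $Q_{zj}>0$ for $0\le j\le z$.

**Proposition 6.** If $g\in\mathcal K_r^{\mathcal R}$ satisfies (1), then $h$ is constant and $c=1$.

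*Proof.* Let $z\in I$ be large. Then $g_z(0)>0$ because $g_z'(1)<1$, and $g_z'(0)>0$ because $\tilde Q_{z1}>0$. By (1), the functions
$$F=f_z/f_z(0),\qquad G=g_z/g_z(0),$$
together with a suitable positive constant $U$, form an admissible tuple. So (4) holds.

By (2), each term in (4) is $F(\omega s)^z$ or $G(\omega s)^z$ times a rational function whose degree is bounded independently of $z$. The functions $F(\omega s)$ are distinct, because their derivatives at $0$ are. So are the $G(\omega s)$. All of them equal $1$ at $0$, so distinct ones are non-proportional.

Suppose no $G(\omega s)$ equals any $F(\omega's)$. Lemma 4 then gives $A_\omega(D)G^z=0$ for every $\omega$. The coefficients of $s^0,\dots,s^z$ in $G^z$ are positive, so every $A_\omega$ has $z+1$ roots. This is impossible for large $z$.

Hence $G(s)=F(\theta s)$, where $\theta=G'(0)/F'(0)>0$. By (3), $h_j=U\theta^j$ for $1\le j\le z$. So $\theta=h_2/h_1$ does not depend on $z$, and $h_j=h_1\theta^{j-1}$ for all $j$.

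For large $z\in I$ we now have $g_z(s)=f_z(\theta s)/f_z(\theta)$. Substituting in (1) gives
$$c\,f_z(\theta)^z=\theta^z .$$
If $\theta<1$, Jensen's inequality $f_z(\theta)\ge\theta^{m(z)}$ gives $c\le\theta^{z/r}\to0$, which is impossible. If $\theta>1$, exchange $f$ and $g$; this replaces $c$ and $\theta$ by their reciprocals and gives the same contradiction. So $\theta=1$ and $c=1$. ∎

### 3.3 The linearised statement

Let $\mathcal T=\{\phi\in\mathcal F_{2r}:\phi(1)=0\}$. This cone contains all multiples of differences of two pgfs in $\mathcal F_r$. Its unit sphere is compact, by Section 2.2.

The linearisation of (1) is
$$[s^j]\big(zf_z^{z-1}\dot f_z\big)=(\eta_j-\eta_z+\gamma)\,Q_{zj},\tag{5}$$
with unknowns $\dot f_z\in\mathcal T$ and $\gamma,\eta_j\in\mathbb R$, normalised by $\eta_1=0$.

**Proposition 7.** If (5) holds for all $z,j\ge1$, then $\dot f$, $\eta$ and $\gamma$ vanish.

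*Proof.* Throughout, $z\in I$ is large. Put
$$F=f_z/f_z(0),\qquad U=z\dot f_z/f_z+\eta_z-\gamma .$$
Then $\deg U\le3r$, and $(z,F,F,U)$ is admissible for the sequence $\eta$.

*Step 1: $\eta_j$ is a rational function of $j$.* By (4), (2) and Lemma 4,
$$B_\omega(D)F^z=A_\omega(D)(UF^z)\quad\text{for each }\omega .$$
Fix $\omega$ with $A_\omega\ne0$. Write $A_\omega=ea$ and $B_\omega=eb$, where the polynomials $a,b$ have no common root. The function
$$W=b(D)F^z-a(D)(UF^z)$$
is annihilated by $e(D)$. It is therefore a polynomial whose exponents are roots of $e$, so its degree is bounded independently of $z$.

By (2), $W=RF^z$ with $\deg R$ bounded. If $R\neq0$, then $z\le\deg F^z\le\deg W+\deg R$. Thus for large $z\in I$,
$$b(D)F^z=a(D)(UF^z).\tag{6}$$

Comparing coefficients gives $b(0)=a(0)U(0)$ and $b(j)=a(j)\eta_j$ for $1\le j\le z$. Since $z$ is arbitrarily large, the latter holds for all $j\ge1$. As $a$ and $b$ have no common root, $a(j)\neq0$ for every integer $j\ge0$.

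Set $\eta_0=b(0)/a(0)$. Then $Uf_z^z=\sum_{j\ge0}\eta_jQ_{zj}s^j$. Evaluating at $s=1$ gives
$$\sum_{j\ge0}Q_{zj}\eta_j=\eta_z-\gamma.\tag{7}$$

*Step 2: $\deg b\le\deg a$.* Otherwise $\eta_j=Cj^k+O(1+j^{k-1})$ with $C\ne0$ and $k\ge1$. By (H3),
$$\sum_jQ_{zj}j^k=(zm(z))^k+O(z^{k-1}).$$
So (7) gives $m(z)^k\to1$ along $I$, contradicting (H2).

*Step 3: $U$ has no finite pole.* Suppose it has one at $\zeta$, necessarily with $\zeta\ne0$. Let $l=\operatorname{ord}_\zeta(UF^z)$, so that $l<\operatorname{ord}_\zeta F^z$.

If $F(\zeta)=0$, then $l\ge z-3r\ge\deg a$. Otherwise $l<0$. In either case, each of the first $\deg a$ applications of $D$ to $UF^z$ lowers its order at $\zeta$ by exactly one. So the right side of (6) has order $l-\deg a$. By Step 2, the left side has order at least $\operatorname{ord}_\zeta F^z-\deg a$, which is larger. This is a contradiction.

*Step 4: $U$ has no pole at infinity.* Suppose $U$ grows like $s^k$ with $1\le k\le3r$, and $F$ behaves like $s^{q}$ at infinity. Then $UF^z\sim Cs^l$ with $C\ne0$ and $l=qz+k$.

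If $q\ge0$, then $l>0$, and $a(l)\ne0$ by Step 1. If $q<0$, then $l\le3r-z$, and $a(l)\neq0$ because $z$ is large. So the right side of (6) is asymptotic to $Ca(l)s^l$, while the left side is $o(|s|^l)$. This is again a contradiction.

Thus $U$ is constant, and $\eta_j=U$ for $1\le j\le z$. Since $\eta_1=0$ and $z$ is arbitrarily large, $\eta=0$ and $U=0$. Then $U(1)=\eta_z-\gamma$ gives $\gamma=0$.

Finally, for every $z\geq1$, (5) now says that $f_z^{z-1}\dot f_z$ is constant. It vanishes at $1$, so $\dot f_z=0$. ∎

The proof used arbitrarily large populations, which are seldom observed. The next result shows that finitely many states already carry the information. This is what yields the rate $n^{-1/2}$.

**Proposition 8.** For all sufficiently large $M$, the equations (5) with $z,j\le M$ have only the zero solution $((\dot f_z,\eta_z)_{z\le M},\gamma)$.

*Proof.* Let $J=12r$. For $\phi\in\mathcal T$ and $\kappa\in\mathbb R$, put
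$$\Lambda_z(\phi,\kappa)=\max_{1\le j\le J}\big|[s^j](zf_z^{z-1}\phi+\kappa f_z^z)\big|+|\kappa|\mathbf 1_{z\le J}.$$
We claim that $\Lambda_z$ vanishes only at $(0,0)$.

Suppose $\Lambda_z(\phi,\kappa)=0$, and let $U=z\phi/f_z+\kappa$. Then $(Uf_z^z)'=Rf_z^z$, where $R=U'+zUf_z'/f_z$ has degree at most $11r$. Since $f_z(0)>0$, $R$ vanishes to order at least $J$ at $0$. Hence $R=0$, and $Uf_z^z$ is constant, equal to its value $\kappa$ at $1$.

If $\kappa\ne0$, then $z\le\deg f_z^z=\deg U\le3r\le J$, so $\Lambda_z\geq|\kappa|>0$. Therefore $\kappa=0$, $U=0$ and $\phi=0$, as claimed.

By homogeneity and compactness, $\|\phi\|+|\kappa|\le C_z\Lambda_z(\phi,\kappa)$ for a constant $C_z$.

Now take a solution with $M\ge J$, and put $t=|\gamma|+\max_{j\le J}|\eta_j|$. By (5), $\Lambda_z(\dot f_z,\eta_z-\gamma)\le2t$. Hence
$$\|\dot f_z\|+|\eta_z-\gamma|\le2C_zt\qquad(z\le M).$$
A nonzero solution therefore has $t>0$ and can be scaled to $t=1$. If such solutions existed for arbitrarily large $M$, a diagonal subsequence would converge to a solution of (5) for all $z,j$, with $t=1$. This contradicts Proposition 7. ∎

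## 4. Rigidity for general laws

**Proposition 9.** Let $f,g\in\mathcal K_r^{\mathcal G}$ satisfy (1), and suppose $\sup_zzm(z)=\infty$, where $m$ is the mean function of $f$. Then $h$ is constant and $c=1$.

*Proof.* Let $z\to\infty$ along a sequence on which $zm(z)\to\infty$. Write $p_k=p_k(z)$, and use tildes for $g$. For $z\geq r$ we have $p_0\ge1/r$ and $p_k\le m(z)\le rp_1$ for $k\ge1$, and likewise for $g$.

Put $\ell=zp_1/p_0$, so that $\ell\to\infty$. Fix $j\ge1$ and classify outcomes by the number of individuals that reproduce. This gives
$$\frac{Q_{zj}}{Q_{z0}}=\binom zj\Big(\frac{p_1}{p_0}\Big)^j+O(\ell^{j-1})\sim\frac{\ell^j}{j!}.\tag{8}$$

By (1), $\tilde p_1>0$ and
$$\frac{\tilde Q_{z2}}{\tilde Q_{z1}}=\frac{h_2}{h_1}\frac{Q_{z2}}{Q_{z1}}\to\infty.$$
On the other hand,
$$\frac{\tilde Q_{z2}}{\tilde Q_{z1}}=\frac{\tilde p_2}{\tilde p_1}+\frac{(z-1)\tilde p_1}{2\tilde p_0}\le r+\frac{\tilde\ell}2 .$$
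So $\tilde\ell\to\infty$, and (8) holds for $g$ too.

The ratio $Q_{zj}Q_{z,j+2}/Q_{z,j+1}^2$ therefore tends to $(j+1)/(j+2)$ for both $f$ and $g$. By (1), $h_jh_{j+2}=h_{j+1}^2$. Hence, for some $\theta>0$,
$$\tilde Q_{zj}=c\,\theta^{j-z}Q_{zj}\qquad(j\ge1).$$

We have $Q_{z0}\le e^{-\ell/r}\to0$, and similarly $\tilde Q_{z0}\to0$. By Markov's inequality, the mass that $\tilde Q_{z\,\cdot}$ gives to $1\le j\le(1-\frac1{2r})z$ is therefore bounded away from zero. If $\theta>1$, this mass is at most $c\,\theta^{-z/(2r)}\to0$. So $\theta\le1$, and by symmetry $\theta=1$. Both row sums over $j\ge1$ tend to one, so $c=1$. ∎

## 5. The estimators

### 5.1 Definition

Let $\mathcal K_r$ denote $\mathcal K_r^{\mathcal R}$ for Theorem 1, and $\mathcal K_r^{\mathcal G}$ for Theorem 2(a). Let $X_r$ be the set of triples $x=(g,\lambda,w)$ with $g\in\mathcal K_r$, $\lambda\in[1/r,1]$, and $w$ a positive sequence with $w_1=1$. Put
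$$P_{zj}(x)=\frac{Q_{zj}(g)\,w_j}{\lambda w_z}.$$
We do not require $w$ to be an eigenvector. The true value $x_0=(f,\rho,v)$ lies in $X_r$ for all $r$ at least some $r_0$.

With $Z_n^*=\max_{t\le n}Z_t$, define
$$L_n(x)=\frac1n\sum_{z,j\le Z_n^*}\big(N_{zj}-N_zP_{zj}(x)\big)^2 .$$

**Estimator.** Choose $\hat r\ge1$ and $\hat x=(\hat f,\hat\rho,\hat v)\in X_{\hat r}$ so that $\hat r+L_n(\hat x)$ is within $1$ of its infimum.

There is no tuning parameter. The data take countably many values, so any such choice is measurable.

### 5.2 Stability

Put
$$d_M(x)=|\lambda-\rho|+\max_{z\le M}\big(\|g_z-f_z\|+|w_z-v_z|\big),\qquad \Delta_M(x)=\max_{z,j\le M}|P_{zj}(x)-P_{zj}|.$$

**Proposition 10.** Let $f$ be as in Theorem 1 or Theorem 2(a), and let $r\ge r_0$.

**(i)** If $x^{(k)}\in X_r$ and $P(x^{(k)})\to P$ entrywise, then $d_M(x^{(k)})\to0$ for every $M$.

**(ii)** In the setting of Theorem 1, for every $M$ there are $M'$, $C$ and $\delta>0$ such that
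$$d_M(x)\le C\Delta_{M'}(x)\qquad\text{whenever }x\in X_r\text{ and }\Delta_{M'}(x)\le\delta.$$

*Proof.* (i) Since $Q_{zj}(g)\le1$, every $x\in X_r$ satisfies $w_j/w_z\ge P_{zj}(x)/r$. By irreducibility of $P$, each $w_j^{(k)}$ stays in a compact subset of $(0,\infty)$.

So every subsequence has a further subsequence converging coordinatewise to some $x\in X_r$ with $P(x)=P$. This identity is (1) with $c=\lambda/\rho$ and $h=v/w$. Proposition 6 or 9 gives $\lambda=\rho$, $w=v$ and $\tilde Q=Q$. The pgfs $g_z^z$ and $f_z^z$ then agree in all coefficients of positive degree. They are therefore equal, and $g_z=f_z$. Thus $x=x_0$.

(ii) Enlarge $M$ so that Proposition 8 applies. If the claim fails, there are $x^{(k)}\in X_r$ with
$$\Delta_k(x^{(k)})\le1/k,\qquad \varepsilon_k:=d_M(x^{(k)})>k\,\Delta_k(x^{(k)}).$$
By (i), $\varepsilon_k\to0$. Restrict $(x^{(k)}-x_0)/\varepsilon_k$ to states $z\le M$. By Section 2.2, a subsequence converges to a nonzero limit $(\dot f,\dot\lambda,\dot w)$ with $\dot f_z\in\mathcal T$ and $\dot w_1=0$.

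For $z,j\le M$,
$$Q_{zj}(g^{(k)})=\lambda^{(k)}\big(P_{zj}+o(\varepsilon_k)\big)\,w_z^{(k)}/w_j^{(k)}.$$
Expanding both sides to first order gives (5), with $\gamma=\dot\lambda/\rho$ and $\eta_j=-\dot w_j/v_j$. This contradicts Proposition 8. ∎

### 5.3 Proofs of Theorems 1(a), 1(b) and 2(a)

The identifiability statements follow from Proposition 10(i) applied to a constant sequence.

By Lemma 3, $L_n(x_0)=O_P(1)$. Hence
$$\hat r+L_n(\hat x)\le r_0+L_n(x_0)+1=O_P(1).$$
For fixed $z$ and $j$, Lemma 3 shows that $z,j\le Z_n^*$ with probability tending to one. On that event,
$$|P_{zj}(\hat x)-P_{zj}|\le\frac{\sqrt n}{N_z}\Big(\sqrt{L_n(\hat x)}+\sqrt{L_n(x_0)}\Big)=O_P(n^{-1/2}).$$
Thus $\Delta_M(\hat x)=O_P(n^{-1/2})$ for every $M$.

Since $\hat r$ is tight, we can fix $r\ge r_0$ so that $\hat x\in X_r$ with probability as close to one as we like, for all large $n$. Proposition 10(i) then gives $d_M(\hat x)\to0$ in probability. In the rational case, Proposition 10(ii) gives $d_M(\hat x)=O_P(n^{-1/2})$. ∎

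### 5.4 Proof of Theorem 1(c)

We estimate the degrees, select a finite set of states, and take one Gauss–Newton step, as in Le Cam's one-step method. Let $z_0\ge1$ be at least as large as every state appearing in $\psi$.

*Degrees.* Let $\bar f_z$ be a rational pgf of least degree among those within $n^{-1/3}$ of $\hat f_z$.

The reduced denominator of a rational pgf, normalised to equal $1$ at $0$, has no zero in the open unit disc. Its coefficients are therefore bounded in terms of its degree. It follows that the rational pgfs of degree at most $d$ form a closed set. By Theorem 1(b), with probability tending to one,
$$\deg\bar f_z=\deg f_z=:d_z,\qquad\|\bar f_z-f_z\|\le2n^{-1/3}.$$

*Coordinates.* Write $f_z=A/B$ and $\bar f_z=\bar A/\bar B$ in lowest terms, with $B(0)=\bar B(0)=1$. The linear map
$$(\dot A,\dot B)\mapsto B\dot A-A\dot B,\qquad \deg\dot A,\ \deg\dot B\le d_z,\quad\dot B(0)=0,\tag{9}$$
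is injective. Indeed, an element of its kernel is a polynomial multiple of $(A,B)$. The degree bound makes the multiplier constant, and $\dot B(0)=0$ makes it zero.

The map (9) sends $(\bar A-A,\bar B-B)$ to $B\bar B(\bar f_z-f_z)$. So the coefficients of $\bar A,\bar B$ are within $O_P(n^{-1/3})$ of those of $A,B$.

For given $M\ge z_0$, let $y$ list $\lambda,w_2,\dots,w_M$ and the coefficients of $s,\dots,s^{d_z}$ in the numerator and denominator of each $g_z$, $z\le M$. The constant terms are fixed by requiring the denominator to equal $1$ at $0$ and $g_z(1)=1$. Let $y_0$ correspond to $x_0$, and let $\bar y$ correspond to $(\bar f,\hat\rho,\hat v)$. Then $\bar y-y_0=O_P(n^{-1/3})$. The statistics below use the estimated degrees, which are correct with probability tending to one.

*Choice of $M$.* Both $\psi$ and $\Phi_M(y)=(P_{zj}(x))_{z,j\le M}$ are smooth functions of $y$ near $y_0$. A vector in the kernel of $\Phi_M'(y_0)$ gives a solution of (5) for $z,j\le M$, with
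$$\dot f_z=(B\dot A-A\dot B)/B^2\in\mathcal T .$$
By Proposition 8 and the injectivity of (9), $\Phi_M'(y_0)$ is injective for large $M$. Let $M_*$ be the least $M\ge z_0$ for which it is injective.

Let $\hat M$ be the least $M\ge z_0$ with
$$\min_{|e|=1}|\Phi_M'(\bar y)e|>n^{-1/4}.$$
For each $M\le M_*$ we have $\Phi_M'(\bar y)-\Phi_M'(y_0)=O_P(n^{-1/3})$. So $\hat M=M_*$ with probability tending to one. Where a statistic is undefined, assign it an arbitrary value.

*The correction.* Write $\Phi=\Phi_{\hat M}$, and restrict $\hat P$ and $P$ to $z,j\le\hat M$. For an injective matrix $H$, put $H^+=(H^\top H)^{-1}H^\top$. Define
$$\tilde y=\bar y+\Phi'(\bar y)^+\big(\hat P-\Phi(\bar y)\big),\qquad\tilde\psi_n=\psi(\tilde y).$$
Taylor's formula gives $P=\Phi(\bar y)+\Phi'(\bar y)(y_0-\bar y)+O_P(n^{-2/3})$. Hence
$$\tilde y-y_0=\Phi'(\bar y)^+(\hat P-P)+O_P(n^{-2/3}).$$
Lemma 3 and the delta method give asymptotic normality, with
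$$\Sigma=S\,\Gamma S^\top,\qquad S=\psi'(y_0)\,\Phi_{M_*}'(y_0)^+ .$$
Replacing $M_*$, $y_0$, $P$ and $\pi_z$ by $\hat M$, $\bar y$, $\hat P$ and $N_z/n$ gives a consistent $\tilde\Sigma_n$.

*Positivity.* Suppose the asymptotic variance for $m(z_1)$ is zero. Let $(\ell_{zj})$ be the corresponding row of $S$, extended by zero to $j>M_*$. By the form of $\Gamma$, $\ell_{z\,\cdot}$ is constant on the support of $P_{z\,\cdot}$ for each $z\le M_*$.

Replace $f_{z_1}(s)$ by $f_{z_1}(e^ts)/f_{z_1}(e^t)$ for small $t$. This preserves degrees and supports. By (S2), it gives a smooth curve $y_t$ and matrices $P^{(t)}$ whose rows $z\le M_*$ sum to one and vanish wherever $P$ does. So $\sum_{z,j}\ell_{zj}P^{(t)}_{zj}$ is constant in $t$.

But $S\Phi_{M_*}'(y_0)=\psi'(y_0)$. The derivative of this sum at $t=0$ therefore equals that of $m(z_1)$, which is $\sigma^2(z_1)>0$. This is a contradiction. ∎

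**Remark (Poisson offspring).** Poisson laws are not rational, but Theorem 1 also holds for the class of Poisson models with unspecified mean function. In the definition of $\mathcal K_r^{\mathcal R}$, replace $\mathcal F_r$ by the Poisson pgfs with mean in $[0,r]$, and use $\mu_z=zm(z)$ as coordinates.

Relation (1) makes $h$ geometric at once, and the last paragraph of the proof of Proposition 6 applies. Equation (5) becomes
$$\dot\mu_z(j/\mu_z-1)=\eta_j-\eta_z+\gamma.$$
It forces $\eta_j=b(j-1)$, $\dot\mu_z=b\mu_z$ and $b(z-\mu_z)=\gamma$ for some $b$ and all $z,j\le M$. Since $z-\mu_z\to\infty$, we get $b=\gamma=0$ for large $M$. This replaces Proposition 8, and Section 5 then applies without the degree selection.

## 6. Impossibility

### 6.1 Proof of Theorem 2(b)

Choose $q\in(0,1)$ with $C(1-q)\sup_zzm(z)\le q$. For given $c$ and $z$, put
$$a=c(1-q)\,zm(z)\in(0,q],\qquad b=\frac{q-a}{1-a}\in[0,q).$$
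Consider the zero-inflated geometric pgf
$$F(s)=1-a+\frac{a(1-q)s}{1-qs}=(1-a)\,\frac{1-bs}{1-qs}.$$
It is infinitely divisible, as is classical, because
$$\log F(s)=\log(1-a)+\sum_{k\ge1}\frac{q^k-b^k}{k}s^k .$$
So $f_z^{(c)}=F^{1/z}$ is a pgf with all coefficients positive, and (H1) holds.

Its mean is $a/((1-q)z)=c\,m(z)$, which tends to $0$, so (H2) holds. For $1<s<1/q$,
$$f_z^{(c)}(s)\le F(s)\le1+\frac{s}{1-qs}.$$
This gives uniformly exponential tails and (H3). Finally,
$$p_1(z)=(1-a)^{1/z}\,\frac{q-b}z\ge\frac{a(1-q)}z=(1-q)^2\,c\,m(z),$$
so $f^{(c)}\in\mathcal G$.

For $z,j\ge1$,
$$Q_{zj}(f^{(c)})=c\,zm(z)(1-q)^2q^{j-1}.$$
The probability of every surviving path of length $n$ thus depends on $c$ only through the factor $c^n$. This factor cancels on conditioning on $Z_n>0$. ∎

### 6.2 Proof of Theorem 2(c)

Here $f_z(s)=f(s)=2/(3-s)$, with mean $1/2$. Put
$$\varepsilon=n^{-0.48},\qquad M=\lfloor\tfrac12\log_3(1/\varepsilon)\rfloor,\qquad h_j=1+\varepsilon\mathbf 1_{j=z_0},$$
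with $n$ large enough that $M\ge z_0$. We realise (1), with $c=1$, in the rows $z\le M$, and leave the other rows unchanged.

*Construction.* For $z\le M$, put $b_z=h_z-1-\varepsilon Q_{zz_0}$, so that $|b_z|\le\varepsilon$. Define
$$U_z=(\varepsilon Q_{zz_0}s^{z_0}+b_z)\,f^{-z},\qquad g_z=h_z^{-1/z}\,f\,(1+U_z)^{1/z}.$$
For $z>M$, put $g_z=f$.

In the submultiplicative norm $|\phi|_*=\sum3^k|\phi_k|$ we have $|1/f|_*=3$. So $|U_z|_*=O(\varepsilon3^M)=O(\sqrt\varepsilon)$. The binomial series gives $(1+U_z)^{1/z}=1+T$ with $|T|_*=O(\sqrt\varepsilon)$. Therefore, uniformly in $k$ and $z$,
$$[s^k]g_z=h_z^{-1/z}\,p_k\Big(1+\sum_{l\le k}3^l\,[s^l]T\Big)=p_k\big(1+O(\sqrt\varepsilon)\big).$$
Also,
$$g_z^z=h_z^{-1}\big(f^z+\varepsilon Q_{zz_0}s^{z_0}+b_z\big),$$
which equals $1$ at $s=1$. So for large $n$ each $g_z$ is a pgf, $g\in\mathcal G$, and $\tilde Q_{zj}=Q_{zj}h_j/h_z$ for $z\le M$ and $j\ge1$.

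The mean at $z_0$ satisfies
$$\tfrac12-m_g(z_0)=\frac{\varepsilon}{1+\varepsilon}\big(\tfrac12-Q_{z_0z_0}\big)\asymp\varepsilon,$$
because $z_0Q_{z_0z_0}<\sum_jjQ_{z_0j}=z_0/2$.

*Comparison of the conditional laws.* Let
$$E_{zj}=Q_{zj}\mathbf 1_{z>M,\ j=z_0},\qquad K_\tau=Q+(e^\tau-1)E,\qquad t=-\log(1+\varepsilon).$$
Then $\tilde Q_{zj}=(K_t)_{zj}h_j/h_z$ for all $z,j\ge1$.

We have $Q_{zz_0}\le2^{z_0}f(1/2)^z=2^{z_0}(4/5)^z$ and $\tfrac12\log_3(5/4)>0.1$. Hence $\|E\|_{\mathcal B}=O(\varepsilon^{0.1})$.

The Hellinger affinity of the two conditional path laws is
$$\frac{(K_{t/2}^n\sqrt h)_i}{\sqrt{(K_0^n\mathbf 1)_i\,(K_t^nh)_i}}.$$
Put $\varphi(\tau)=\log\rho(K_\tau)$. The operators $K_{t/2}$ and $K_t$ tend to $Q$, and $h\to\mathbf 1$ in $\mathcal B$. By (S2), the affinity therefore equals
$$(1+o(1))\exp\Big(n\big[\varphi(t/2)-\tfrac12\varphi(0)-\tfrac12\varphi(t)\big]\Big).$$

Analyticity of $\rho(\cdot)$ and the chain rule give $|\varphi''|=O(\|E\|_{\mathcal B})$ on $[t,0]$. So the exponent is $O(n\varepsilon^{2.1})=O(n^{-0.008})$. The affinity tends to $1$, and the total variation distance tends to $0$. ∎
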